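\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathsf{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\rmQ}{\mathrm{Q}}
\newcommand{\rmV}{\mathrm{V}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Pe}{\mathrm{P}_{\mathrm{e},n}}
\newcommand{\Pb}{\bar{\mathrm{P}}_n}
\newcommand{\rsp}{\mathrm{sp}}
\newcommand{\iid}{\mathrm{iid}}

\begin{document}

\title{Exact Asymptotics for Rate-Distortion using Gaussian Codebooks, with a Matching Converse for All Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Lapidoth's saddle-point problem, an arbitrary source is compressed with a random Gaussian codebook and minimum distance encoding. For memoryless sources, Zhou, Tan and Motani found the logarithm of the required codebook size up to $O(\log n)$. We find it up to $o(1)$. Spherical and i.i.d.\ Gaussian codebooks have the same $\frac12\log n$ term and different constant terms. We also show that a spherical codebook with a retuned radius and a vanishing fraction of extra codewords is minimax optimal among all codes, up to a factor $1+o(1)$ in size. This holds for fixed, subexponentially small and exponentially small excess-distortion probabilities. For the Gaussian memoryless source, it yields the constant term of the fundamental limit, previously known only to be bounded, and the exact prefactor of the excess-distortion probability. The converse rests on a geometric theorem: any $M$ caps of measure $p$ leave at least $e^{-Mp}-o(1)$ of the sphere in $\bbR^n$ uncovered as $n\to\infty$ and $p\to0$. This proves a conjecture of Hoehner and Kur.
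\end{abstract}

\begin{IEEEkeywords}
Rate-distortion, Gaussian codebook, Mismatch, Minimax optimality, Fourth-order asymptotics, Moderate deviations, Large deviations, Partial sphere coverings
\end{IEEEkeywords}

\section{Introduction}

A codebook designed for a Gaussian source is often used on data that are not Gaussian. Lapidoth~\cite[Theorem~3]{lapidoth} showed that this is safe to first order. A random spherical codebook compresses every ergodic source of second moment $\sigma^2$ to distortion $D<\sigma^2$ at every rate above
\begin{equation}
\frac12\log\frac{\sigma^2}{D}.
\end{equation}
No code does better on the Gaussian memoryless source (GMS), so Gaussian codebooks and Gaussian sources form a saddle point. Zhou, Tan and Motani~\cite{ztm} studied the second-order, moderate and large deviation asymptotics of spherical and i.i.d.\ Gaussian codebooks. Their converses concern these two ensembles only, and their second-order expansion does not separate the two. This paper determines the codebook size up to a factor $1+o(1)$, and shows that the saddle point persists at this precision.

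\subsection{Main Contributions and Related Works}

\begin{enumerate}
\item For a fixed excess-distortion probability and any memoryless source with a finite fourth moment, we determine the log-size of both Gaussian codebooks, and of the minimax optimal code, up to $o(1)$. The remainder in~\cite{ztm} is $O(\log n)$, under a sixth moment. For a GMS the minimax code is the optimal code. Its dispersion was found by Ingber and Kochman~\cite{ingber} and by Kostina and Verd\'u~\cite{kv}. Recently Mahmood~\cite{mahmood} showed that the next term is $\frac12\log n+O(1)$, and Tan~\cite{tan} proved the same for discrete memoryless sources. We identify the constant for the GMS.

\item We extend the minimax result to the moderate and large deviations regimes. For a GMS we obtain an asymptotic equivalent of the optimal excess-distortion probability at every rate above the rate-distortion function, which refines the exponent of Ihara and Kubo~\cite{ihara}. At every positive rate below the rate-distortion function we do the same for the complementary probability.

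\item We prove that independent random caps are an asymptotically optimal partial covering of the sphere. Earlier converses~\cite{palzer,mahmood} bound the area of a union of caps by the sum of their areas, which loses a constant number of nats. The overlap that such caps must have was first studied by Erd\H{o}s, Few and Rogers~\cite{efr}. In the small-cap limit and in high dimension, they showed that caps of total measure one cover at most about $0.924$ of the sphere. Hoehner and Kur~\cite[Conjecture~4.2]{hk1} conjectured that the truth is $1-1/e$. They proved this for antipodal configurations of $e^{o(\sqrt n)}$ caps~\cite{hk2}. For at most $n+1$ caps, Jin, Li, Tan and Wang~\cite{jltw} showed that the regular simplex is optimal. Source coding requires exponentially many caps in arbitrary position. Our theorem assumes no symmetry and no relation between the number of caps and the dimension.
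\end{enumerate}

\subsection{Organization of the Rest of the Paper}

Section~\ref{sec:model} defines the problem and Section~\ref{sec:main} states the results. The covering bound is proved in Section~\ref{sec:cover}. Section~\ref{sec:saddle} turns it into a saddle point on each sphere, and Section~\ref{sec:exp} averages over the source power to obtain the expansions. Two auxiliary lemmas are proved in the Appendix.

\section{The Rate-Distortion Saddle-Point Problem}\label{sec:model}

\subsection{Notation}

Logarithms are natural, $\gamma$ is Euler's constant, and $x_+=\max\{x,0\}$. The standard normal density and upper tail are $\varphi$ and $\rmQ$. We write $a_n\sim b_n$ if $a_n/b_n\to1$. The letters $c$ and $C$ denote positive constants that may change from line to line. The \emph{power} of $x^n\in\bbR^n$ is $\|x^n\|^2/n$. Throughout, $n\ge3$, $m:=n-1$, and $U$ is uniform on the unit sphere of $\bbR^n$. For a unit vector $y$, the cap $\{u:\langle u,y\rangle\ge h\}$ has normalized measure
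\begin{equation}
F(h):=\Pr\{U_1\ge h\}.
\end{equation}
A random variable is \emph{nonlattice} if it is not supported on any set $a+\ell\mathbb Z$.

\subsection{System Model}

Unless stated otherwise, $X^n$ is i.i.d.\ with $\E[X^2]=\sigma^2$ and $\E[X^4]<\infty$, and $0<D<\sigma^2$. Put
\begin{equation}
Z:=\frac{\|X^n\|^2}{n},\qquad v:=\mathrm{Var}[X^2],\qquad \rmV:=\frac{v}{4\sigma^4},\qquad \delta:=\frac{D}{\sigma^2}.
\end{equation}

\begin{definition}
An $(n,M)$-code is a collection $\mathcal C$ of $M$ codewords in $\bbR^n$ with an arbitrary joint distribution, independent of the source. The encoder selects a nearest codeword. The code \emph{misses} $x^n$ if $\|x^n-y^n\|^2>nD$ for all $y^n\in\mathcal C$. Its excess-distortion probability is the probability that it misses the source.
\end{definition}

We use three codebooks.
\begin{itemize}
\item In the \emph{spherical codebook}, the codewords are independent and uniform among the vectors of power $\sigma^2-D$.
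\item In the \emph{i.i.d.\ Gaussian codebook}, all entries are independent $\mathcal N(0,\sigma^2-D)$ variables.
\item In the \emph{tuned codebook}, put $\alpha:=DM^{2/n}$. A fixed set of $\lfloor M/n\rfloor$ codewords covers all vectors of power at most $\alpha n^{-8/n}$. The other codewords are independent and uniform among the vectors of power $\alpha-D$.
\end{itemize}
The tuned codebook exists for large $n$ whenever $\frac1n\log M$ stays in a compact subset of $(0,\infty)$. Indeed, for $T$ in a compact subset of $(1,\infty)$ and large $n$, a ball of radius $T$ is covered by at most $n^3T^n$ unit balls~\cite{rogers,verger}, and here $T^n=Mn^{-4}$. The tuned codebook depends only on $(n,M,D)$.

For $\dagger\in\{\rsp,\iid\}$, the probability $\Psi_\dagger(z)$ that one codeword is within distance $\sqrt{nD}$ of a given vector depends only on the power $z$ of that vector. The excess-distortion probability is therefore
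\begin{equation}
\Pe^\dagger(M)=\E\big[(1-\Psi_\dagger(Z))^M\big].
\end{equation}
It is the same for all sources with the same law of $Z$. We compare against the best code for this class of sources.

\begin{definition}
The minimax excess-distortion probability is
\begin{equation}
\Pe^*(M):=\inf_{\mathcal C}\ \sup_{\tilde X^n}\ \Pr\{\mathcal C\text{ misses }\tilde X^n\},
\end{equation}
where $\mathcal C$ ranges over all $(n,M)$-codes and $\tilde X^n$ over all random vectors whose power has the law of $Z$. The least $M$ with $\Pe^*(M)\le\varepsilon$ is $M^*(n,\varepsilon)$, and the least $M$ with $\Pe^\dagger(M)\le\varepsilon$ is $M^*_\dagger(n,\varepsilon)$.
\end{definition}

Let $\pi_{\mathcal C}(z)$ be the probability that $\mathcal C$ misses $\sqrt{nz}\,U$. Then
\begin{equation}\label{eq:sym}
\Pe^*(M)=\inf_{\mathcal C}\E[\pi_{\mathcal C}(Z)].
\end{equation}
One inequality follows by choosing $\tilde X^n=\sqrt{nZ}\,U$, and the other by applying a uniformly random rotation to $\mathcal C$. A GMS is rotation invariant, so in that case $\Pe^*$ and $M^*$ are the usual fundamental limits of lossy compression.

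\subsection{Existing Results and Definitions}

Fix $\varepsilon\in(0,1)$ and let $q:=\rmQ^{-1}(\varepsilon)$. Under $\E[X^6]<\infty$, the second-order result of~\cite{ztm} is
\begin{equation}\label{eq:ztm}
\log M^*_\dagger(n,\varepsilon)=\frac n2\log\frac1\delta+\sqrt{n\rmV}\,q+O(\log n),\qquad \dagger\in\{\rsp,\iid\}.
\end{equation}
For a GMS, \cite[Theorems~2 and~4]{mahmood} give $\log M^*(n,\varepsilon)=\frac n2\log\frac1\delta+\sqrt{n/2}\,q+\frac12\log n+O(1)$.

The largest fraction of the sphere of power $z$ that one codeword can cover is
\begin{equation}
\Psi^*(z):=F\big(\sqrt{1-D/z}\big)\quad\text{for }z>D,\qquad \Psi^*(z):=1\quad\text{for }z\le D;
\end{equation}
see Section~\ref{sec:saddle}. Put $\jmath_n(z):=-\log\Psi^*(z)$. By Lemma~\ref{lem:cap} below, uniformly on compact subsets of $(D,\infty)$,
\begin{equation}\label{eq:j}
\jmath_n(z)=\frac n2\log\frac zD+\frac12\log\frac{2\pi nD(z-D)}{z^2}+o(1).
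\end{equation}

\begin{definition}
For real $M>0$ let
\begin{equation}
\Pb(M):=\E\big[\exp\{-M\Psi^*(Z)\}\big].
\end{equation}
Let $\bar M(n,\varepsilon)$ be the unique solution of $\Pb(M)=\varepsilon$, and let $z_{n,\varepsilon}:=\min\{z:\Pr\{Z>z\}\le\varepsilon\}$.
\end{definition}

\section{Main Results}\label{sec:main}

\subsection{Fourth-Order Asymptotics}

Define
\begin{equation}
\Delta_\rsp:=\frac{\rmV q^2}{2\delta(1-\delta)},\qquad
\Delta_\iid:=\frac12\log\frac{1+\delta}{2\delta}+\frac{\rmV q^2}{1-\delta^2}.
\end{equation}

\begin{theorem}\label{thm:fixed}
Let the source be memoryless with $\E[X^4]<\infty$, and fix $\varepsilon\in(0,1)$.
\begin{enumerate}
\item[(i)] For $\dagger\in\{\rsp,\iid\}$,
\begin{align}
\log M^*(n,\varepsilon)&=\log\bar M(n,\varepsilon)+o(1),\label{eq:opt}\\
\log M^*_\dagger(n,\varepsilon)&=\log\bar M(n,\varepsilon)+\Delta_\dagger+o(1).\label{eq:ens}
\end{align}
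The tuned codebook achieves \eqref{eq:opt}.
\item[(ii)] We have $\log\bar M(n,\varepsilon)=\jmath_n(z_{n,\varepsilon})+O(1)$. The last term is $-\gamma+o(1)$ if $X^2$ is nonlattice, and it is $\log\log(1/\varepsilon)$ if $v=0$.
\item[(iii)] If $X^2$ is nonlattice and $\E[X^6]<\infty$, then with $\kappa_3:=\E[(X^2-\sigma^2)^3]$,
\begin{equation}\label{eq:explicit}
\log M^*(n,\varepsilon)=\frac n2\log\frac1\delta+\sqrt{n\rmV}\,q+\frac12\log\big(2\pi n\delta(1-\delta)\big)-\gamma-\rmV q^2+\frac{\kappa_3(q^2-1)}{12\sigma^2v}+o(1).
\end{equation}
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:exp}. We note three consequences.

First, a GMS has $v=2\sigma^4$ and $\kappa_3=8\sigma^6$. The optimal code for it therefore satisfies
\begin{equation}\label{eq:gms}
\log M^*(n,\varepsilon)=\frac n2\log\frac1\delta+\sqrt{\frac n2}\,q+\frac12\log\big(2\pi n\delta(1-\delta)\big)-\gamma-\frac{q^2+2}{6}+o(1).
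\end{equation}
A converse based on the union bound would give $-1$ in place of $-\gamma$.

Second, the two codebooks in \eqref{eq:ztm} differ at constant order. The i.i.d.\ Gaussian codebook is never optimal at this order, and the spherical codebook is optimal exactly when $\rmV q^2=0$. The spherical codebook has the smaller constant if and only if
\begin{equation}
\rmV q^2<\delta(1+\delta)\log\frac{1+\delta}{2\delta}.
\end{equation}

Finally, (ii) and the central limit theorem show that the second-order rate $\sqrt{\rmV}q$ of~\cite{ztm} needs only a fourth moment. With a sixth moment, the Berry--Esseen theorem shows that the remainder in \eqref{eq:ztm} is $\frac12\log n+O(1)$, for lattice sources as well.

\subsection{Moderate and Large Deviation Asymptotics}

Let $\Lambda(\theta):=\log\E[e^{\theta X^2}]$. The function $\rho\mapsto\rho^{-1}\log\Gamma(1+\rho)$ is given its limiting value $-\gamma$ at $\rho=0$.

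\begin{theorem}\label{thm:dev}
Let $\varepsilon_n\in(0,1)$ and $z_n:=z_{n,\varepsilon_n}$. Assume one of the following.
\begin{enumerate}
\item[(a)] We have $v>0$ and $\varepsilon_n\to0$. For some $\bar\theta>0$, $\Lambda$ is finite near $\bar\theta$ and $\varepsilon_n\ge\exp\{-n(\bar\theta\Lambda'(\bar\theta)-\Lambda(\bar\theta))\}$.
\item[(b)] The source is a GMS, and $z_n$ stays in a compact subset of $(D,\infty)$.
\end{enumerate}
Then $\log M^*(n,\varepsilon_n)=\log\bar M(n,\varepsilon_n)+o(1)$, and the tuned codebook achieves this. If $X^2$ is nonlattice, then
\begin{equation}\label{eq:dev}
\log M^*(n,\varepsilon_n)=\jmath_n(z_n)+\frac{\log\Gamma(1+\rho_n)}{\rho_n}+o(1),
\end{equation}
where $\rho_n:=2z_n\theta_n$ and $\Lambda'(\theta_n)=z_n$. For a GMS, $\rho_n=z_n/\sigma^2-1$.
\end{theorem}

Case (a) allows $\varepsilon_n$ to vanish arbitrarily slowly. Case (b) covers every positive finite rate, including those at which $\varepsilon_n\to1$ exponentially fast. At a fixed rate we get the following.

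\begin{corollary}\label{cor:pref}
Consider a GMS. Fix $R>0$ with $r:=\delta e^{2R}\neq1$, and let $M_n=\lceil e^{nR}\rceil$. If $r>1$, then
\begin{equation}\label{eq:pref}
\Pe^*(M_n)\sim\frac{\Gamma(r)}{|r-1|\sqrt{\pi n}}\,\big(2\pi ne^{-2R}(1-e^{-2R})\big)^{\frac{r-1}{2}}\exp\Big\{-\frac n2(r-1-\log r)\Big\}.
\end{equation}
If $r<1$, then $1-\Pe^*(M_n)$ is asymptotic to the same expression.
\end{corollary}

Both results are proved in Section~\ref{sec:exp}. The fixed codewords in the tuned codebook matter here. A codeword of power greater than $D$ never covers the zero vector. If all codewords were of this kind, the excess-distortion probability would be at least $\Pr\{X=0\}^n$ at every rate.

\subsection{The Saddle Point on Each Sphere}

The preceding theorems come from a statement that involves no assumption on the source.

\begin{theorem}\label{thm:saddle}
Fix $0<R_1<R_2$. There is a sequence $\eta_n=O(n^{-1/4}(\log n)^3)$ such that the following hold for all large $n$, all $M\in[e^{nR_1},e^{nR_2}]$ and all $z\ge0$.
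\begin{enumerate}
\item[(a)] Every $(n,M)$-code satisfies $\pi_{\mathcal C}(z)\ge e^{-M\Psi^*(z)}-\eta_n$.
\item[(b)] The tuned codebook misses each vector of power $z$ with probability at most $e^{-M\Psi^*(z)}+\eta_n$.
\end{enumerate}
Hence $|\Pe^*(M)-\Pb(M)|\le\eta_n$ for every random vector $X^n$.
\end{theorem}

The proof is in Section~\ref{sec:saddle}. Part (a) follows from the next theorem.

\begin{theorem}\label{thm:cover}
There is an absolute constant $C$ with the following property. Suppose that $b:=\min\{m^{1/4},\log(1/p)\}\ge2$. Then any $M$ caps of measure $p$ on the unit sphere of $\bbR^n$ leave uncovered a set of measure at least
\begin{equation}
e^{-Mp}-C\,\frac{(\log b)^3}{b}.
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:cover}. Independent uniform caps leave $(1-p)^M\le e^{-Mp}$ uncovered on average, so the main term is sharp. In particular, the largest fraction covered by $M$ caps of measure $1/M$ tends to $1-1/e$ whenever $n,M\to\infty$. This is the conjecture of Hoehner and Kur.

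We do not claim that the error term is sharp. Because it is additive, our results say nothing about complete coverings, that is, about $\varepsilon=0$. Also, $M^*$ is a minimax quantity. A code designed for one known non-Gaussian source can be smaller.

\section{Proof of the Covering Bound (Theorem~\ref{thm:cover})}\label{sec:cover}

When the caps are exponentially small, one cannot replace $U$ by a Gaussian vector as in~\cite{hk2}, because the fluctuation of its norm changes the cap measures by large factors. We instead generate a uniform point by taking a short Gaussian step from another uniform point. Given the starting point, the caps are nearly half-spaces of small Gaussian measure.

\subsection{Preliminaries}

\begin{lemma}\label{lem:cap}
For $0<h'\le h<1$,
\begin{equation}\label{eq:ratio}
\Big(\frac{1-h'^2}{1-h^2}\Big)^{m/2}\le\frac{F(h')}{F(h)}\le\frac{h}{h'}\Big(\frac{1-h'^2}{1-h^2}\Big)^{m/2}.
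\end{equation}
Moreover, $F(h)\sim(1-h^2)^{m/2}/(h\sqrt{2\pi n})$ uniformly for $h<1$ bounded away from zero.
\end{lemma}

Appendix~\ref{app:cap} contains the proof. The next lemma is an approximate one-sided form of \v{S}id\'ak's inequality. For a common threshold, Mulgund~\cite{mulgund} proved a sharp comparison with the regular simplex, but we need unequal thresholds. The proof uses the Gaussian interpolation of Plackett and Slepian~\cite{plackett,slepian}. It also uses the familiar idea that independent noise makes extremes conditionally Poisson; see, e.g.,~\cite{ra}.

\begin{lemma}\label{lem:gauss}
Let $N_1,\ldots,N_M$ be jointly Gaussian, each $\mathcal N(0,1)$, with arbitrary correlations $r_{ij}$. If $t_i\ge t\ge2$ for all $i$, then for an absolute constant $C$,
\begin{equation}
\Pr\{N_i<t_i\text{ for all }i\}\ge\exp\Big\{-\sum_i\rmQ(t_i)\Big\}-C\,\frac{(\log t)^3}{t^2}.
\end{equation}
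\end{lemma}

\begin{proof}
Put $p_i=\rmQ(t_i)$ and $\lambda=\sum_ip_i$. We may assume that $t$ is large and that $\lambda\le2\log t$, since otherwise the right side is negative for a suitable $C$. With independent standard normals $\xi_i$, independent of $N$, let
\[
N_i(u):=\sqrt u\,N_i+\sqrt{1-u}\,\xi_i,\qquad \Pi(u):=\Pr\{N_i(u)<t_i\text{ for all }i\}.
\]
The function $\Pi$ is continuous on $[0,1]$, and the covariance of $N(u)$ is nonsingular for $u<1$. Plackett's identity gives, for $0<u<1$,
\begin{equation}\label{eq:plackett}
\Pi'(u)=\sum_{i<j}r_{ij}\,\varphi_2(t_i,t_j;ur_{ij})\,\Pi_{ij}(u).
\end{equation}
Here $\varphi_2(\cdot,\cdot;r)$ is the standard bivariate normal density with correlation $r$. The factor $\Pi_{ij}(u)\in[0,1]$ is the conditional probability of the remaining constraints given $N_i(u)=t_i$ and $N_j(u)=t_j$.

Only negative correlations contribute negative terms. For $0\le r<1$ and $y:=r^2/(1-r^2)$,
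\[
\varphi_2(t_i,t_j;-r)=\varphi(t_i)\varphi(t_j)\sqrt{1+y}\;e^{-y(t_i^2+t_j^2)/2}\,e^{-(1+y)rt_it_j}\le\varphi(t_i)\varphi(t_j)\,e^{-rt_it_j}.
\]
Since $re^{-rt_it_j}\le1/(et_it_j)$ and $\varphi(t_i)/t_i\le2p_i$, we get $r\varphi_2(t_i,t_j;-r)\le(4/e)p_ip_j$. Thus \eqref{eq:plackett} gives $u\Pi'(u)\ge-(2/e)\lambda^2$. For $0<\beta\le1/4$ it follows that
\begin{equation}\label{eq:g1}
\Pi(1)\ge\Pi(1-\beta)-\beta\lambda^2.
\end{equation}

Given $N$, the events $\{N_i(1-\beta)\ge t_i\}$ are independent. Call their conditional probabilities $q_i$, so that $\E[q_i]=p_i$. We have $\prod_i(1-q_i)\ge e^{-\sum_iq_i}-\frac12\sum_iq_i^2$. By Jensen's inequality,
\begin{equation}\label{eq:g2}
\Pi(1-\beta)\ge e^{-\lambda}-\frac12\sum_i\E[q_i^2].
\end{equation}
Now $\E[q_i^2]$ is the probability that two standard normals with correlation $1-\beta$ both exceed $t_i$. Their sum then exceeds $2t_i$. Since $\rmQ(x)e^{x^2/2}$ is decreasing,
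\begin{equation}\label{eq:g3}
\E[q_i^2]\le\rmQ\big(t_i\sqrt{2/(2-\beta)}\big)\le p_i\,e^{-\beta t^2/4}.
\end{equation}
Take $\beta=8t^{-2}\log t$ in \eqref{eq:g1}--\eqref{eq:g3}. The total error is at most $(32(\log t)^3+\log t)/t^2$.
\end{proof}

\subsection{Reduction to Half-Spaces}

Put $\lambda=Mp$. As before, we may assume that $b$ is large and that $\lambda\le\log b$. Write the caps as $\{u:\langle u,y_i\rangle\ge h\}$, with unit vectors $y_i$ and $h\in(0,1)$, and let
\begin{equation}
\tau:=\frac{mh^2}{1-h^2}.
\end{equation}
Representing $U$ as a normalized Gaussian vector gives $p=\E[\rmQ(\sqrt{\tau\chi_m^2/m})]$. Since $\rmQ$ is convex and decreasing on $[0,\infty)$, this is at least $\rmQ(\sqrt\tau)$. As $\rmQ(\sqrt L)>e^{-L}$ for large $L$, we conclude that $\tau\ge\log(1/p)\ge b$. Set
\begin{equation}
s^2:=\frac{b}{m\tau},\qquad K:=2\sqrt{\log b},\qquad m_-:=m-K\sqrt m,\qquad h_2:=h\sqrt{1+s^2m_-}.
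\end{equation}
Since $m\ge b^4$, we have $m/2\le m_-\le m$.

Given $U$, let $G$ be a standard Gaussian vector in the hyperplane $U^\perp$, and define
\begin{equation}
U':=\frac{U+sG}{\sqrt{1+s^2\|G\|^2}},\qquad H_i:=\{\langle U+sG,y_i\rangle\ge h_2\}.
\end{equation}
The law of $(U,G)$ is rotation invariant, so $U'$ is uniform on the sphere conditionally on $\|G\|$. If $\|G\|^2\ge m_-$ and $U'$ lies in the $i$th cap, then $H_i$ occurs. The bound $\Pr\{\chi^2_m\le m-2\sqrt{mx}\}\le e^{-x}$ of~\cite[Lemma~1]{lm} gives $\Pr\{\|G\|^2<m_-\}\le1/b$. Hence
\begin{equation}\label{eq:c1}
\Pr\{U'\text{ is uncovered}\}\ge\Pr\{\text{no }H_i\text{ occurs}\}-\frac1b.
\end{equation}

We next show that $H_i$ is hardly more likely than a cap. Let $A:=(\|G\|^2-m_-)_+$ and $h':=h/\sqrt{1+s^2A}$. Then
\[
\Pr\{H_i\mid\|G\|\}=F\big(h_2/\sqrt{1+s^2\|G\|^2}\big)\le F(h').
\]
We have $h/h'\le e^{s^2A/2}\le e^{bA/(2m)}$ and
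\[
\frac{1-h'^2}{1-h^2}\le1+\frac{h^2s^2A}{1-h^2}=1+\frac{bA}{m^2}.
\]
By \eqref{eq:ratio}, $F(h')\le p\,e^{bA/m}$. Also $A\le K\sqrt m+|\|G\|^2-m|$. The inequality $\E[e^{x(\chi_m^2-m)}]\le e^{2mx^2}$ for $|x|\le1/4$ gives
\[
\E\big[e^{|\|G\|^2-m|/(4\sqrt m)}\big]\le2e^{1/8}<e.
\]
Applying Jensen's inequality with the power $4b/\sqrt m\le1$, we obtain
\begin{equation}\label{eq:c2}
\Pr\{H_i\}\le p\,e^{(K+4)b/\sqrt m}\le p\,e^{(K+4)/b}.
\end{equation}

\subsection{Completion of the Proof}

Let $h_1:=h(1+b/(10\tau))$. We have $b/(2\tau)\le s^2m_-\le b/\tau\le1$, and $\sqrt{1+x}\ge1+0.4x$ on $[0,1]$. Therefore
\begin{equation}
h_2\ge h\Big(1+\frac{b}{5\tau}\Big),\qquad h_2^2\le h^2+(1-h^2)\frac bm<1.
\end{equation}
In particular $h<h_1<h_2<1$. Moreover $h_1^2-h^2\ge(1-h^2)b/(5m)$, so \eqref{eq:ratio} gives $F(h_1)\le pe^{-b/10}$. Put $u_i:=\langle U,y_i\rangle$. The event $\mathcal G:=\{-1<u_i\le h_1\text{ for all }i\}$ thus satisfies
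\begin{equation}\label{eq:c3}
\Pr\{\mathcal G^{\mathrm c}\}\le\lambda e^{-b/10}.
\end{equation}

Condition on $U$ and suppose that $\mathcal G$ holds. Then $H_i=\{N_i\ge t_i\}$, where
\[
N_i:=\frac{\langle G,y_i\rangle}{\sqrt{1-u_i^2}},\qquad t_i:=\frac{h_2-u_i}{s\sqrt{1-u_i^2}},
\]
and the $N_i$ are jointly Gaussian with standard marginals. The function $u\mapsto(h_2-u)/\sqrt{1-u^2}$ has derivative $(h_2u-1)(1-u^2)^{-3/2}<0$. Hence
\begin{equation}
t_i\ge\frac{h_2-h_1}{s\sqrt{1-h_1^2}}\ge\frac{hb/(10\tau)}{s\sqrt{1-h^2}}=\frac{\sqrt b}{10}.
\end{equation}
Let $L(U):=\sum_i\Pr\{H_i\mid U\}$. Lemma~\ref{lem:gauss}, \eqref{eq:c3} and Jensen's inequality yield
\begin{align}
\Pr\{\text{no }H_i\text{ occurs}\}&\ge\E\big[e^{-L(U)}\big]-\Pr\{\mathcal G^{\mathrm c}\}-C\frac{(\log b)^3}{b}\\
&\ge e^{-\E[L(U)]}-C\frac{(\log b)^3}{b}.
\end{align}
By \eqref{eq:c2}, $\E[L(U)]\le\lambda e^{(K+4)/b}\le\lambda+C(\log b)^{3/2}/b$. Together with \eqref{eq:c1}, this proves Theorem~\ref{thm:cover}.

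\section{Proof of the Saddle Point on Each Sphere (Theorem~\ref{thm:saddle})}\label{sec:saddle}

\subsection{Preliminaries}

A codeword of power $P>0$ covers a cap on the sphere of power $z>0$. Its measure is
\begin{equation}\label{eq:Psi}
\Psi(z,P):=F(h(z,P)),\qquad h(z,P):=\frac{z+P-D}{2\sqrt{zP}}.
\end{equation}
This is also the probability that a uniform codeword of power $P$ covers a given vector of power $z$. Direct calculation gives
\begin{equation}
1-h(z,P)^2=\frac Dz(1-g),\qquad g:=\frac{(z-P-D)^2}{4PD}.
\end{equation}
For $z>D$ we therefore have $h(z,P)\ge\sqrt{1-D/z}$, with equality at $P=z-D$. Then \eqref{eq:ratio} gives
\begin{equation}\label{eq:loss}
\Big(1+\frac{Dg}{z-D}\Big)^{-1/2}(1-g)_+^{m/2}\le\frac{\Psi(z,P)}{\Psi^*(z)}\le(1-g)_+^{m/2}.
\end{equation}
It also gives
\begin{equation}\label{eq:slope}
\frac{\Psi^*(z)}{\Psi^*(z')}\ge\Big(\frac{z'}{z}\Big)^{m/2}\qquad\text{for }D<z\le z'.
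\end{equation}
Write $\lambda:=M\Psi^*(z)$ in the rest of this section.

\subsection{Converse Proof}

If $\Psi^*(z)\ge M^{-1/2}$, then $e^{-\lambda}\le e^{-\sqrt M}$ and (a) is trivial. Otherwise $z>D$, and the part of the sphere covered by each codeword lies in a cap of measure $p=\Psi^*(z)\le e^{-nR_1/2}$. Theorem~\ref{thm:cover} applies with $b=m^{1/4}$ to every realization of the codebook, which proves (a). For later use, the union bound gives
\begin{equation}\label{eq:union}
\pi_{\mathcal C}(z)\ge1-\lambda.
\end{equation}

\subsection{Achievability Proof}

A vector of power $z\le\alpha n^{-8/n}$ is never missed. For $\alpha n^{-8/n}<z\le\alpha$, apply \eqref{eq:loss} with $P=\alpha-D$, so that $g=O((\log n)^2/n^2)$. There are at least $(1-1/n)M$ random codewords. Hence, for all $z\le\alpha$,
\begin{equation}\label{eq:ach}
\Pr\{\text{the tuned codebook misses }x^n\}\le e^{-(1-u_n)\lambda},\qquad u_n=O\big((\log n)^2/n\big).
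\end{equation}
The right side is at most $e^{-\lambda}+u_n$ once $u_n\le1/2$. For $z>\alpha$, \eqref{eq:j} gives $\lambda\le M\Psi^*(\alpha)=O(n^{-1/2})$, so $1\le e^{-\lambda}+O(n^{-1/2})$. This proves (b). The last claim of the theorem follows from (a), (b) and \eqref{eq:sym}.

\section{Proof of the Asymptotic Expansions (Theorems~\ref{thm:fixed} and~\ref{thm:dev})}\label{sec:exp}

\subsection{Preliminaries}

Assume for now that $v>0$. In the setting of Theorem~\ref{thm:fixed}, put $\varepsilon_n=\varepsilon$ and $\rho_n=0$. In all settings let
\begin{equation}
z_n:=z_{n,\varepsilon_n},\qquad W_n:=\frac n2\log\frac{Z}{z_n},
\end{equation}
with $W_n=-\infty$ when $Z=0$. It suffices to prove each claim along a further subsequence of an arbitrary subsequence. The next lemma, proved in Appendix~\ref{app:local}, describes the law of $Z$ near $z_n$.

\begin{lemma}\label{lem:local}
In the settings of Theorems~\ref{thm:fixed} and~\ref{thm:dev}, $z_n$ lies in a compact subset of $(D,\infty)$ for large $n$. Every subsequence has a further subsequence along which $\rho_n\to\rho>-1$ and the measures $\mu_n:=a_n^{-1}\Pr\{W_n\in\cdot\}$ on $\bbR$ have the following properties, for some $a_n>0$ with $\log a_n=O(n)$.
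\begin{enumerate}
\item[(R1)] For some $\beta<1$, $\mu_n([k,k+1))\le Ce^{\beta k}$ for integers $k\ge0$, and $\mu_n([k,k+1))\le Ce^{C|k|}$ for integers $k<0$.
\item[(R2)] For some $K_0$, both $\mu_n([-K_0,0))$ and $\mu_n((0,K_0])$ are bounded away from zero for large $n$.
\item[(R3)] If $X^2$ is nonlattice, then $\mu_n(J)\to\int_Je^{-\rho w}\rmd w$ for every bounded interval $J$.
\end{enumerate}
In the setting of Theorem~\ref{thm:fixed}, $a_n$ is of order $n^{-1/2}$ and $\sqrt n(z_n-\sigma^2)\to q\sqrt v$.
\end{lemma}

Consider sizes $M_n$ for which $t_n:=\log M_n-\jmath_n(z_n)$ is bounded, and put $\lambda:=M_n\Psi^*(Z)$. By \eqref{eq:j} and \eqref{eq:slope},
\begin{align}
\lambda&=e^{t_n-W_n+o(1)}&&\text{uniformly for bounded }W_n,\label{eq:l1}\\
\lambda&\le e^{t_n-(1-1/n)W_n}&&\text{if }W_n\ge0,\label{eq:l2}\\
\lambda&\ge e^{t_n+|W_n|/2}&&\text{if }W_n\le0\text{ and }Z>D.\label{eq:l3}
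\end{align}
If $Z\le D$, then $\lambda=M_n$ is exponentially large, so $e^{-c\lambda}=o(a_n)$. Summing over unit intervals with (R1), we get for every $c>0$
\begin{equation}\label{eq:tails}
\lim_{K\to\infty}\limsup_{n\to\infty}\frac{1}{a_n}\Big(\E[\lambda;\,W_n>K]+\E[e^{-c\lambda};\,W_n<-K]\Big)=0.
\end{equation}
Also $\Pr\{|W_n|\le K\}=O(a_n)$ for each fixed $K$.

We now locate $\bar M:=\bar M(n,\varepsilon_n)$. Take $t_n=t$ constant. Since $\Pr\{W_n>0\}\le\varepsilon_n\le\Pr\{W_n\ge0\}$,
\begin{align}
\Pb(M_n)-\varepsilon_n&\ge\E[e^{-\lambda};\,-K_0\le W_n<0]-\E[\lambda;\,W_n\ge0],\label{eq:lo}\\
\Pb(M_n)-\varepsilon_n&\le\E[e^{-\lambda};\,W_n\le0]-\E[1-e^{-\lambda};\,0<W_n\le K_0].\label{eq:hi}
\end{align}
Divide by $a_n$, let $n\to\infty$, and use (R1), (R2) and \eqref{eq:l1}--\eqref{eq:l3}. As $t\to-\infty$, the first term on the right of \eqref{eq:lo} stays bounded away from zero and the second vanishes. As $t\to+\infty$, the first term on the right of \eqref{eq:hi} vanishes and the second stays bounded away from zero. Hence
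\begin{equation}\label{eq:loc}
\log\bar M=\jmath_n(z_n)+O(1).
\end{equation}
The integrand $e^{-M\Psi^*(Z)}$ decreases in $M$ everywhere. For $M=\bar M$ and $|W_n|\le K_0$, its exponent is bounded away from zero and infinity. By (R2), for each $\eta>0$ there is thus $c_\eta>0$ such that, for large $n$,
\begin{equation}\label{eq:sep}
\Pb(e^{-\eta}\bar M)\ge\varepsilon_n+c_\eta a_n,\qquad \Pb(e^{\eta}\bar M)\le\varepsilon_n-c_\eta a_n.
\end{equation}

\subsection{Achievability and Converse for the Minimax Code}

Let $M_n$ be integers with $t_n$ bounded, and fix $K$. For any code, use Theorem~\ref{thm:saddle}(a) when $|W_n|\le K$, use \eqref{eq:union} when $W_n>K$, and use $\pi_{\mathcal C}\ge0$ when $W_n<-K$. This gives
\begin{equation}
\E[\pi_{\mathcal C}(Z)]\ge\Pb(M_n)-\eta_n\Pr\{|W_n|\le K\}-\E[\lambda;\,W_n>K]-\E[e^{-\lambda};\,W_n<-K].
\end{equation}
For the tuned codebook, use Theorem~\ref{thm:saddle}(b) when $|W_n|\le K$, use $1\le e^{-\lambda}+\lambda$ when $W_n>K$, and use \eqref{eq:ach} when $W_n<-K$. The last step is allowed because \eqref{eq:j} implies $\alpha\ge z_n$ for large $n$. The excess-distortion probability is therefore at most
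\begin{equation}
\Pb(M_n)+\eta_n\Pr\{|W_n|\le K\}+\E[\lambda;\,W_n>K]+\E[e^{-\lambda/2};\,W_n<-K].
\end{equation}
Letting $n\to\infty$ and then $K\to\infty$, we obtain from \eqref{eq:tails}
\begin{equation}\label{eq:match}
\Pe^*(M_n)=\Pb(M_n)+o(a_n).
\end{equation}
By \eqref{eq:sep}, for large $n$ the tuned codebook of size $\lceil e^\eta\bar M\rceil$ meets the constraint $\varepsilon_n$, while $\Pe^*(\lfloor e^{-\eta}\bar M\rfloor)>\varepsilon_n$. Since $\Pe^*$ is nonincreasing and $\eta$ is arbitrary, $\log M^*=\log\bar M+o(1)$. This proves \eqref{eq:opt} for $v>0$ and the first claim of Theorem~\ref{thm:dev}.

\subsection{The Spherical and I.I.D.\ Gaussian Codebooks}

Work in the setting of Theorem~\ref{thm:fixed}, and put $P:=\sigma^2-D$. Let $z$ depend on $n$ with $\sqrt n(z-\sigma^2)\to q\sqrt v$. By \eqref{eq:loss},
\begin{equation}\label{eq:sp}
\frac{\Psi_\rsp(z)}{\Psi^*(z)}\to\exp\Big\{-\frac{vq^2}{8PD}\Big\}=e^{-\Delta_\rsp}.
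\end{equation}
An i.i.d.\ Gaussian codeword is uniform given its power $\hat P$, and $\sqrt n(\hat P-P)$ converges in law to $N\sim\mathcal N(0,2P^2)$. The ratio $\Psi(z,\hat P)/\Psi^*(z)$ lies in $[0,1]$. So \eqref{eq:loss} and bounded convergence give
\begin{equation}\label{eq:iid}
\frac{\Psi_\iid(z)}{\Psi^*(z)}\to\E\Big[\exp\Big\{-\frac{(q\sqrt v-N)^2}{8PD}\Big\}\Big]
=\sqrt{\frac{2D}{2D+P}}\,\exp\Big\{-\frac{vq^2}{4P(2D+P)}\Big\}=e^{-\Delta_\iid}.
\end{equation}
These limits hold along every such sequence $z$, and hence uniformly over the range $|W_n|\le n^{1/4}$.

For bounded $t_n$, we compare $(1-\Psi_\dagger(Z))^{M_n}$ with $\exp\{-e^{-\Delta_\dagger}\lambda\}$ on four ranges.
\begin{itemize}
\item If $|W_n|\le K$, they differ by $o(1)$ uniformly.
\item If $W_n>K$, both lie in $[1-\lambda,1]$, because $\Psi_\dagger\le\Psi^*$.
\item If $-n^{1/4}\le W_n<-K$, both are at most $e^{-c\lambda}$.
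\item If $W_n<-n^{1/4}$ and $Z>P$, both are at most $\exp\{-ce^{n^{1/4}/2}\}$. This follows from \eqref{eq:l3} at $W_n=-n^{1/4}$, because $\Psi^*$ and $\Psi_\dagger$ are nonincreasing on $(P,\infty)$. For $\Psi_\rsp$ this is clear from \eqref{eq:Psi}. For $\Psi_\iid$ it is the stochastic monotonicity of the noncentral $\chi^2$ distribution.
\end{itemize}
Since $X^2\ge0$, Chernoff's bound gives $\Pr\{Z\le P\}\le e^{-cn}$. As $a_n$ is of order $n^{-1/2}$, \eqref{eq:tails} yields
\begin{equation}
\Pe^\dagger(M_n)=\Pb(e^{-\Delta_\dagger}M_n)+o(a_n).
\end{equation}
Now \eqref{eq:ens} follows from \eqref{eq:sep}, as in the previous subsection.

If $v=0$, then $Z=\sigma^2$ almost surely and $\bar M=\log(1/\varepsilon)/\Psi^*(\sigma^2)$. In this case \eqref{eq:opt} follows directly from Theorem~\ref{thm:saddle}. Equation \eqref{eq:ens} follows from \eqref{eq:sp} and \eqref{eq:iid} with $z=\sigma^2$.

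\subsection{Evaluation of the Constants}

Suppose that $X^2$ is nonlattice and $t_n\to t$. By (R3), \eqref{eq:l1} and \eqref{eq:tails},
\begin{equation}\label{eq:limit}
\frac{\Pb(M_n)-\Pr\{Z>z_n\}}{a_n}\to\int_{\bbR}\big(\exp\{-e^{t-w}\}-1\{w>0\}\big)e^{-\rho w}\,\rmd w=\frac{\Gamma(1+\rho)e^{-\rho t}-1}{\rho}.
\end{equation}
For $\rho=0$ the value is $-t-\gamma$. To evaluate the integral we use a random threshold, a device that also appears in~\cite{mahmood}. If $T$ is standard exponential, then $\exp\{-e^{t-w}\}=\Pr\{w>t-\log T\}$. The integral therefore equals $\E[\int_{t-\log T}^0e^{-\rho w}\rmd w]$, and $\E[T^\rho]=\Gamma(1+\rho)$.

Take $M_n=\bar M$. By \eqref{eq:loc}, we may pass to a subsequence along which $t_n$ converges. The numerator in \eqref{eq:limit} lies between $0$ and $\Pr\{W_n=0\}=o(a_n)$. So the limit is zero, which forces $t=\rho^{-1}\log\Gamma(1+\rho)$. This proves \eqref{eq:dev} and completes Theorem~\ref{thm:fixed}(ii).

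For (iii), we use Esseen's theorem for nonlattice variables with a third moment~\cite[Section~XVI.4, Theorem~1]{feller}. Uniformly in $x$,
\[
\Pr\big\{Z>\sigma^2+x\sqrt{v/n}\big\}=\rmQ(x)+\frac{\kappa_3(x^2-1)\varphi(x)}{6v^{3/2}\sqrt n}+o(n^{-1/2}).
\]
Hence $z_n=\sigma^2+q\sqrt{v/n}+\kappa_3(q^2-1)/(6vn)+o(1/n)$, and
\begin{equation}
\frac n2\log\frac{z_n}{\sigma^2}=\sqrt{n\rmV}\,q-\rmV q^2+\frac{\kappa_3(q^2-1)}{12\sigma^2v}+o(1).
\end{equation}
Substituting this into \eqref{eq:j} gives \eqref{eq:explicit}.

\subsection{Proof of Corollary~\ref{cor:pref}}

Choose $z_n$ so that $\jmath_n(z_n)=\log M_n$, and set $\varepsilon_n:=\Pr\{Z>z_n\}$. Then Theorem~\ref{thm:dev}(b) applies, with $t_n=0$ and $\rho=r-1$. Let $B_n:=2\pi ne^{-2R}(1-e^{-2R})$. By \eqref{eq:j},
\[
\frac n2\log\frac{z_n}{r\sigma^2}=-\frac12\log B_n+o(1).
\]
Formula \eqref{eq:an} in the Appendix then gives
\[
a_n\sim(\pi n)^{-1/2}B_n^{(r-1)/2}e^{-\frac n2(r-1-\log r)}.
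\]
By \eqref{eq:dens} and dominated convergence, $\Pr\{Z>z_n\}\sim a_n/(r-1)$ if $r>1$, and $\Pr\{Z\le z_n\}\sim a_n/(1-r)$ if $r<1$. By \eqref{eq:match} and \eqref{eq:limit},
\[
\Pe^*(M_n)-\Pr\{Z>z_n\}=a_n\,\frac{\Gamma(r)-1}{r-1}+o(a_n).
\]
Combining these proves both claims.

\appendix

\subsection{Proof of Lemma~\ref{lem:cap}}\label{app:cap}

The density of $U_1$ is $c_n(1-u^2)^{m/2-1}$, where $c_n=\Gamma(n/2)/(\sqrt\pi\,\Gamma(m/2))\sim\sqrt{n/(2\pi)}$. The substitution $1-u^2=x(1-h^2)$ gives
\[
F(h)=\frac{c_n}{m}(1-h^2)^{m/2}I(h),\qquad I(h):=\E\big[(1-B+Bh^2)^{-1/2}\big],
\]
where $B$ has density $\frac m2x^{m/2-1}$ on $[0,1]$. The function $I(h)$ is decreasing, while $hI(h)=\E[(B+(1-B)/h^2)^{-1/2}]$ is increasing. This proves \eqref{eq:ratio}. Since $\E[1-B]=2/(m+2)$, Jensen's inequality gives
\[
\Big(1+\frac{2}{(m+2)h^2}\Big)^{-1/2}\le hI(h)\le1,
\]
which proves the second claim.

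\subsection{Proof of Lemma~\ref{lem:local}}\label{app:local}

\emph{The setting of Theorem~\ref{thm:dev}(b).} Put $r_n=z_n/\sigma^2$ and pass to a subsequence along which $r_n$ converges. Since $nZ/\sigma^2$ is $\chi_n^2$, the density of $W_n$ is
\begin{equation}\label{eq:dens}
a_n\exp\Big\{w-\frac{nr_n}{2}\big(e^{2w/n}-1\big)\Big\}\le a_ne^{(1-r_n)w},
\end{equation}
where, by Stirling's formula,
\begin{equation}\label{eq:an}
a_n:=\frac{(nr_n/2)^{n/2}e^{-nr_n/2}}{\Gamma(n/2+1)}\sim\frac{e^{-\frac n2(r_n-1-\log r_n)}}{\sqrt{\pi n}}.
\end{equation}
The ratio of the two sides of \eqref{eq:dens} tends to one locally uniformly, and $r_n>\delta$. This gives (R1)--(R3), with $\beta=1-\delta$.

\emph{The other settings.} In Theorem~\ref{thm:fixed}, the central limit theorem gives $\sqrt n(z_n-\sigma^2)\to q\sqrt v$; put $\theta_n=0$ and $x_0=q$. In Theorem~\ref{thm:dev}(a), the central limit theorem and Chernoff's bound give $\sigma^2<z_n\le\Lambda'(\bar\theta)$ for large $n$. Thus $\theta_n\in(0,\bar\theta]$; put $x_0=0$. Pass to a subsequence along which $\theta_n\to\theta$.

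Let $\tilde{\mathrm P}$ and $\tilde\E$ refer to the i.i.d.\ law in which each $X_i^2$ is tilted by $e^{\theta_nX_i^2-\Lambda(\theta_n)}$. Put $S_n:=n(Z-z_n)$ and $I_n:=\theta_nz_n-\Lambda(\theta_n)$, which is bounded. Then
\begin{equation}\label{eq:tilt}
\Pr\{W_n\in J\}=e^{-nI_n}\,\tilde\E\big[e^{-\theta_nS_n};\,W_n\in J\big].
\end{equation}
The tilted laws of $X^2$ converge, together with their second moments, to a law with the same support as $X^2$ and some variance $\tilde v>0$. Also $\tilde\E[S_n]/\sqrt{n\tilde v}\to-x_0$. We claim that
\begin{align}
\sup_x\tilde{\mathrm P}\{S_n\in[x,x+1]\}&=O(n^{-1/2}),\label{eq:llt1}\\
\sqrt{n\tilde v}\;\tilde{\mathrm P}\{S_n\in J\}&\to\varphi(x_0)|J|&&\text{if $X^2$ is nonlattice},\label{eq:llt2}\\
\sqrt{n\tilde v}\;\tilde{\mathrm P}\{S_n=\pm\ell\}&\to\varphi(x_0)\,\ell&&\text{if $X^2$ has maximal span $\ell$},\label{eq:llt3}
\end{align}
for every bounded interval $J$. For a fixed law these are the local limit theorems of Gnedenko and Stone~\cite{stone}. We check that their proof applies to converging laws.

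Let $\phi_n$ be the characteristic function of the centered tilted law. Uniform integrability of the squares gives
\[
\phi_n(u/\sqrt n)^n\to e^{-\tilde vu^2/2},\qquad |\phi_n(u)|\le e^{-\tilde vu^2/4}\quad\text{for }|u|\le u_0,
\]
for some $u_0>0$ and all large $n$. Locally uniform convergence of $\phi_n$ gives $\limsup_n\sup_{u_0\le|u|\le A}|\phi_n(u)|<1$. This holds for every $A$ in the nonlattice case, and for $A=\pi/\ell$ in the lattice case. If $f$ is continuous and integrable with compactly supported Fourier transform $\hat f$, then
\[
\tilde\E[f(S_n-x)]=\frac1{2\pi}\int\hat f(u)\,\phi_n(u)^n\,e^{iu(\tilde\E[S_n]-x)}\,\rmd u.
\]
Choosing $f\ge1_{[0,1]}$ with $\hat f$ supported in $[-u_0,u_0]$ proves \eqref{eq:llt1}. In the nonlattice case, the bounds above give $\sqrt{n\tilde v}\,\tilde\E[f(S_n)]\to\varphi(x_0)\int f$. The indicator of $J$ lies between two such functions whose integrals are arbitrarily close~\cite{vaaler}, which proves \eqref{eq:llt2}. In the lattice case $z_n$ is an atom of $Z$, so $S_n\in\ell\mathbb Z$. Fourier inversion over $[-\pi/\ell,\pi/\ell]$ then proves \eqref{eq:llt3}.

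Set $a_n:=2z_n\varphi(x_0)e^{-nI_n}/\sqrt{n\tilde v}$. We have $S_n=nz_n(e^{2W_n/n}-1)$, which is $2z_nW_n+o(1)$ uniformly for bounded $W_n$. So (R2) and (R3) follow from \eqref{eq:tilt}, \eqref{eq:llt2} and \eqref{eq:llt3}, with $\rho=\lim2z_n\theta_n\ge0$.

For $k\ge0$, the event $\{k\le W_n<k+1\}$ confines $S_n$ to an interval of length at most $Ce^{2k/n}$, on which $e^{-\theta_nS_n}\le1$. For $k<0$, the interval has length at most $C$, and $e^{-\theta_nS_n}\le e^{2z_n\theta_n|k|}$ on it. Hence \eqref{eq:tilt} and \eqref{eq:llt1} give (R1) with $\beta=2/3$.

\end{document}
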